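# Tower tableaux and balanced labelings are chains in the weak order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coşkun and Taşkın proved that sorting columns is a bijection from the balanced labelings of a Rothe diagram to the semistandard tower tableaux, and that its inverse is their Rothification algorithm. We give a short proof from the definitions. Both kinds of object record a chain in the weak order, one by inversion sets and the other by inversion tables. We also derive the tower formulas for Schubert polynomials and Stanley symmetric functions.

## 1. Previous work and what is new

Edelman and Greene [EG] introduced balanced tableaux. Fomin, Greene, Reiner and Shimozono [FGRS] extended them to Rothe diagrams, where they encode reduced words and Schubert polynomials. Coşkun and Taşkın introduced tower tableaux in [CT1], and in [CT2] proved the bijection stated as Theorem 1 below.

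Theirs is the only proof of that theorem I know. It uses:

- a lemma on deleting the first letter of a reading word, proved by a case analysis in an appendix;
- the theorems of [CT1] on shapes and on Rothification;
- the border-cell deletion theorem and the decoding formula of [FGRS].

The deletion theorem is itself substantial. In the account of Yoo and Yun [YY], it rests on a localization lemma with a long case analysis. Moreover, when labels may repeat, [CT2] leaves to the reader the proof that sorting a balanced labeling gives a semistandard tableau.

**What is new is the proof.** It consists of four short lemmas, allows arbitrary repeated labels, and uses none of the results above. There are three simplifications.

1. One minimal-triangle argument in a tournament replaces localization and deletion (Lemma 2).
2. The removal rule for semistandard tableaux is identified with insertion sort (Lemma 3). This supplies the direction omitted in [CT2].
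3. Rothification is identified with left multiplication by $w^{-1}$ (Lemma 4). This replaces the appendix, the shape theorems and the decoding formula.

Several ingredients are known. A tower diagram is the Lehmer code of the inverse permutation, by [CT1]; see also [CT3]. We reprove this in Lemma 1. The statement of Lemma 2 is in substance the balanced-labeling theory of [EG, FGRS]. Axelrod-Freed [AF] reads the level sets of a staircase tableau with repeated labels as a weak-order chain, using the triple criterion of [EG]. Passing to level sets is also the idea behind the zero-one principle for sorting [K].

## 2. Definitions and statement

### Permutations

A permutation $w$ moves finitely many positive integers and is written as the word $w(1)w(2)\cdots$. The identity is $e$. The word $ws_p$ is $w$ with the letters in positions $p,p+1$ swapped. Write $b\prec_w a$ if $b$ is left of $a$ in $w$, and put
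$$\operatorname{Inv}(w)=\{(b,a): b>a,\ b\prec_w a\},\qquad h_a(w)=\#\{b:(b,a)\in \operatorname{Inv}(w)\}.$$
The numbers $h_a(w)$ determine $w$, as one sees by inserting the letters in decreasing order. The *weak order* is defined by $v\le w$ if $\operatorname{Inv}(v)\subseteq\operatorname{Inv}(w)$.

Swapping two adjacent letters adds or removes exactly that pair as an inversion. A word $\alpha_1\cdots\alpha_\ell$ is a *reduced word* for $w=s_{\alpha_1}\cdots s_{\alpha_\ell}$ if each successive swap adds an inversion.

A *labeling* $X$ assigns a positive integer to each cell of a diagram. We write $X_{\le k}$ for the set of cells with label at most $k$.

### Rothe diagrams

The Rothe diagram $D_w$ has one cell for each $(b,a)\in\operatorname{Inv}(w)$, in row $w^{-1}(b)$ and column $a$. **We name each cell by its inversion.** The cells to the right of $x=(b,a)$ in its row, and those below it in its column, form the sets
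$$\operatorname{arm}(x)=\{(b,c)\in\operatorname{Inv}(w):c>a\},\qquad \operatorname{leg}(x)=\{(c,a)\in\operatorname{Inv}(w):b\prec_w c\}.$$
Together with $x$ they form $\operatorname{hook}(x)$.

A labeling $L$ of $D_w$ is *balanced* if, for every $x$, sorting the labels of $\operatorname{hook}(x)$ to increase weakly from the end of the arm to the end of the leg leaves the label of $x$ unchanged. That is, $L(x)$ is the $(|\operatorname{arm}(x)|+1)$-st smallest label in its hook, counted with multiplicity.

The *canonical labeling* $D_\alpha$ of a reduced word $\alpha$ gives label $r$ to the inversion added by the $r$-th swap.

### Tower diagrams

A *tower diagram* is a finite set $\{(t,j):t\ge1,\ 0\le j<h_t\}$. Its $t$-th column, of height $h_t$, is *tower $t$*. Let $\mathcal T(w)$ be the diagram with heights $h_t(w)$. In [CT2], $\mathcal T(w)$ is defined by sliding a reduced word, and Lemma 1 shows that the two definitions agree.

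Put $q_t=t+h_t$. The cell $(t,j)$ lies on diagonal $t+j$, so tower $t$ occupies diagonals $t,\dots,q_t-1$. In the two algorithms of [CT2] below, $d$ is the diagonal of the moving cell.

**Sliding $p$.** Start with $d=p$ and inspect $t=1,2,\dots$.

- If $q_t<d$, continue.
- If $q_t=d$, add a cell on top of tower $t$ and stop.
- If $q_t=d+1$, fail.
- If $q_t>d+1$, increase $d$ by one and continue.

Sliding the letters of a reduced word $\alpha$ into the empty diagram, and labeling the $r$-th new cell $r$, gives the tableau $T_\alpha$.

**Flight of the top cell of tower $a$.** Start with $d=q_a-1$ and inspect $t=a-1,\dots,1$.

- If $q_t<d$, continue.
- If $q_t=d$, fail.
- If $q_t>d$, decrease $d$ by one and continue.

If the flight does not fail, the cell is a *corner*, and the final $d$ is its *flight number*.

**Semistandard tableaux.** The empty tableau is semistandard. A labeling $T$ of a nonempty tower diagram is *semistandard* if some corner carries the largest label, and removing the one of least flight number among those corners leaves a semistandard tableau.

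Number the $\ell$ cells of such a $T$ by $\ell,\ell-1,\dots,1$ in order of removal. Let $a_r$ be the tower of cell $r$, and let $\alpha_r$ be its flight number when it is removed. The word $\alpha_1\cdots\alpha_\ell$ is the *reading word* of $T$.

### The two maps

For a labeling $L$ of $D_w$, the labeling $P(L)$ of $\mathcal T(w)$ puts the labels of column $a$ into tower $a$, weakly increasing upward.

For a semistandard $T$, the *Rothification* $R(T)$ is defined as follows. Slide the reversed reading word $\alpha_\ell\cdots\alpha_1$ into the empty diagram, and let $\rho_r$ be the tower on which $\alpha_r$ lands. Put the $T$-label of cell $r$ in row $\rho_r$ and column $a_r$. (In [CT2] the second diagram is drawn in the third quadrant, and this position is found by intersecting shadows.)

> **Theorem 1** ([CT2, Theorems 3.4 and 3.6–3.8]). For every permutation $w$, the map $P$ is a bijection from the balanced labelings of $D_w$ to the semistandard tableaux of shape $\mathcal T(w)$, and its inverse is $R$. For every reduced word $\alpha$ of $w$, we have $R(T_\alpha)=D_\alpha$ and $P(D_\alpha)=T_\alpha$.

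## 3. Proof of Theorem 1

A *chain to $w$* is a sequence $\mathbf v=(e=v_0\le v_1\le\cdots)$ with $v_k=w$ for all large $k$. It defines labelings $L^{\mathbf v}$ of $D_w$ and $T^{\mathbf v}$ of $\mathcal T(w)$ by
$$L^{\mathbf v}_{\le k}=\operatorname{Inv}(v_k),\qquad T^{\mathbf v}_{\le k}=\mathcal T(v_k).$$
Column $a$ of $L^{\mathbf v}$ has exactly $h_a(v_k)$ labels at most $k$. Hence
$$P(L^{\mathbf v})=T^{\mathbf v}.\tag{1}$$

**Lemma 1.**

(a) *If $w(p)<w(p+1)$, sliding $p$ into $\mathcal T(w)$ adds a cell to tower $w(p)$ and gives $\mathcal T(ws_p)$. Otherwise it fails.*

(b) *Tower $a$ of $\mathcal T(w)$ has a corner with flight number $p$ if and only if $w(p)>w(p+1)=a$. Removing this corner gives $\mathcal T(ws_p)$.*

*Proof.* Let $w^{(t)}$ be the word $w$ with the letters less than $t$ deleted, and with its positions numbered $t,t+1,\dots$. The letter $t$ has position $q_t$ in $w^{(t)}$. In passing to $w^{(t+1)}$, the positions of the letters left of $t$ increase by one, and those of the letters right of $t$ are unchanged.

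(a) When tower $t$ is inspected, the pair of letters $w(p),w(p+1)$ occupies positions $d,d+1$ of $w^{(t)}$. Indeed, the four sliding cases say that $t$ is left of the pair, is its first letter, is its second letter, or is right of the pair. In the first and last cases $d$ is updated correctly. So the process stops at the smaller letter of the pair, and succeeds exactly when that letter comes first.

(b) Tower $a$ is nonempty exactly when $a$ has a left neighbor $b$ in $w^{(a)}$. Then $b>a$, and the pair $b,a$ occupies positions $d,d+1$, where $d=q_a-1$. Reinsert $t=a-1,\dots,1$. The three flight cases say that $t$ lands left of the pair, inside it, or right of it. Again $d$ is updated correctly. So the flight succeeds exactly when $a$ immediately follows a larger letter in $w$, and the flight number is the position of that letter.

In both parts, the swap changes only the height indexed by the smaller letter, and changes it by one. So the new diagram is $\mathcal T(ws_p)$. ∎

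**Lemma 2.** *The balanced labelings of $D_w$ are exactly the $L^{\mathbf v}$.*

*Proof.* A labeling $L$ is balanced if and only if, for every level set $S=L_{\le k}$ and every cell $x$,
$$x\in S\iff |S\cap\operatorname{hook}(x)|>|\operatorname{arm}(x)|.$$
Equivalently,
$$\begin{aligned}|\operatorname{arm}(x)\setminus S|&\le|\operatorname{leg}(x)\cap S|&&\text{if }x\in S,\\ |\operatorname{arm}(x)\setminus S|&\ge|\operatorname{leg}(x)\cap S|&&\text{if }x\notin S.\end{aligned}\tag{2}$$
It therefore suffices to show that a set $S\subseteq\operatorname{Inv}(w)$ satisfies (2) at every cell if and only if it is the inversion set of a permutation.

Take $n$ with $w\in S_n$. For $a<b\le n$, draw $b\to a$ if $(b,a)\in S$, and $a\to b$ otherwise. Then $S$ is an inversion set exactly when this tournament is a linear order, that is, has no directed triangle.

For a cell $x=(b,a)$, put
$$A=\{c>a: b\prec_w c,\ c\to b\},\qquad B=\{c>a: b\prec_w c,\ c\to a\}.$$
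Every $c\in A$ is less than $b$, since otherwise $(c,b)$ would lie in $S$ but not in $\operatorname{Inv}(w)$. Thus $|A|=|\operatorname{arm}(x)\setminus S|$. Also $|B|=|\operatorname{leg}(x)\cap S|$.

If the tournament is a linear order, then $b\to a$ gives $A\subseteq B$, and $a\to b$ gives $B\subseteq A$. So (2) holds.

Conversely, assume (2), and suppose there is a directed triangle. Name its vertices $a,b,c$ so that $a$ is the smallest and $b\prec_w c$. Choose the triangle with $a$ as large as possible, and then with $b$ as far right in $w$ as possible. One of $b,c$ points to $a$ and so precedes $a$ in $w$. Hence $(b,a)$ is a cell, and we use its sets $A,B$.

If $b\to a$, then $c\in A\setminus B$ and $|A|\le|B|$. If $a\to b$, then $c\in B\setminus A$ and $|A|\ge|B|$. In either case there exist both $y\in A\setminus B$ and $z\in B\setminus A$, so
$$a\to y\to b\to z\to a.$$
If $z\to y$, then $y,b,z$ is a directed triangle with all vertices greater than $a$. If $y\to z$, then $a,y,z$ is a directed triangle with both $y$ and $z$ right of $b$. Each contradicts our choice. ∎

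**Lemma 3.** *The semistandard tableaux of shape $\mathcal T(w)$ are exactly the $T^{\mathbf v}$.*

*Proof.* Let $T$ be semistandard, with reading word $\alpha$. By Lemma 1(b), the removals pass through the shapes $\mathcal T(u_r)$, where
$$w=u_\ell>\cdots>u_0=e,\qquad u_{r-1}=u_rs_{\alpha_r}.\tag{3}$$
Labels are removed in weakly decreasing order, so each $T_{\le k}$ is one of these shapes. Thus $T=T^{\mathbf v}$ for a chain whose terms are among the $u_r$.

Conversely, let $T=T^{\mathbf v}$ be nonempty, and induct on the number of cells. Let $N$ be the largest label, and put $v=v_{N-1}<w$.

*Let $w(1)\cdots w(p)$ be the longest prefix of $w$ whose letters occur in the same order in $v$.*

Put $b=w(p)$ and $a=w(p+1)$. Then $a\prec_v b$. Since $v\le w$, this forces $(b,a)\in\operatorname{Inv}(w)\setminus\operatorname{Inv}(v)$. So tower $a$ has a corner with flight number $p$, and its label is $N$ because $h_a(v)<h_a(w)$.

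A corner with smaller flight number lies on a tower $c$, where $c$ is a letter of the prefix. Every letter left of $c$ in $w$ is also left of $c$ in $v$. Hence $h_c(v)=h_c(w)$, and tower $c$ has no label $N$.

The removal rule therefore selects the corner on tower $a$. Since $(b,a)\notin\operatorname{Inv}(v)$, we have $v\le ws_p$. What remains is the tableau of the chain $(v_0,\dots,v_{N-1},ws_p,ws_p,\dots)$, which is semistandard by induction. ∎

**Lemma 4.** $R(T^{\mathbf v})=L^{\mathbf v}$.

*Proof.* Use the notation (3) for $T^{\mathbf v}$. By Lemma 1(b), the letters in positions $\alpha_r,\alpha_r+1$ of $u_r$ are some $b_r$ and then $a_r$, and $(b_r,a_r)$ is the inversion lost in passing to $u_{r-1}$. Every $v_k$ occurs in (3), so cell $r$ of $T^{\mathbf v}$ has label $L^{\mathbf v}(b_r,a_r)$. It remains to show that $\rho_r=w^{-1}(b_r)$.

Multiply (3) on the left by $w^{-1}$. We have $w^{-1}u_\ell=e$, and the letters in positions $\alpha_r,\alpha_r+1$ of $w^{-1}u_r$ are $w^{-1}(b_r)<w^{-1}(a_r)$. By Lemma 1(a), sliding $\alpha_r$ into $\mathcal T(w^{-1}u_r)$ adds a cell to tower $w^{-1}(b_r)$ and gives $\mathcal T(w^{-1}u_{r-1})$. Apply this for $r=\ell,\dots,1$. ∎

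*Proof of Theorem 1.* By Lemmas 2 and 3, the two sets consist of the $L^{\mathbf v}$ and the $T^{\mathbf v}$. By (1) and Lemma 4, the maps $P$ and $R$ exchange them. For a reduced word $\alpha$, take $v_k=s_{\alpha_1}\cdots s_{\alpha_k}$ for $k\le\ell$. Then $L^{\mathbf v}=D_\alpha$ by definition, and $T^{\mathbf v}=T_\alpha$ by Lemma 1(a). ∎

**Remark.** Lemma 3 shows that removing the largest labels performs insertion sort on $w$, with target order $v_{N-1}$. The choice of the least flight number matters. For the chain $123<213<321$, tower 1 has labels $1,2$ and tower 2 has label $2$. Both top cells are corners. The rule removes the one on tower 2. Removing the other would leave the shape $\mathcal T(312)$, in which the remaining $2$ is not on a corner.

## 4. Schubert polynomials and Stanley symmetric functions

We now derive the applications given in [CT2]. The only external input is the formula of Billey, Jockusch and Stanley, which is also the starting point there.

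A *compatible pair* $(\alpha,i)$ for $w$ consists of a reduced word $\alpha$ for $w$ and integers $1\le i_1\le\cdots\le i_\ell$, with $i_r<i_{r+1}$ whenever $\alpha_r<\alpha_{r+1}$. Call it *bounded* if $i_r\le\alpha_r$ for all $r$. The Stanley symmetric function $F_w$ of [S], in the convention of [CT2], is the sum of $x_{i_1}\cdots x_{i_\ell}$ over all compatible pairs. By [BJS, Theorem 1.1], the Schubert polynomial $\mathfrak S_w$ is the same sum over the bounded pairs.

A tableau $T$ is *column strict* if no tower repeats a label. Let $x^T$ be the product of $x_{T(c)}$ over its cells $c$. The *flag tableau* $\mathbb F$ has in tower $a$ the row indices of the cells in column $a$ of $D_w$, increasing upward. The inequality $T\le\mathbb F$ is meant cell by cell.

> **Theorem 2** ([CT2, Corollaries 4.4 and 4.6]). With $T$ ranging over the column-strict semistandard tableaux of shape $\mathcal T(w)$,
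> $$F_w=\sum_T x^T,\qquad \mathfrak S_w=\sum_{T\le\mathbb F}x^T.$$

*Proof.* We use an elementary fact.

$(*)$ *A reduced word for $z$ contains $p$ if and only if $z$ does not preserve $\{1,\dots,p\}$.*

Indeed, the other swaps preserve this set. The first swap at $p$ inverts a letter at most $p$ with a letter greater than $p$, and this inversion persists.

Given a compatible pair, let $v_k$ be the product, in order, of the $s_{\alpha_r}$ with $i_r\le k$. Send the pair to $T=T^{\mathbf v}$. Then $x^T=x_{i_1}\cdots x_{i_\ell}$. The letters $\alpha_r$ with $i_r=k$ form a strictly decreasing reduced word for $v_{k-1}^{-1}v_k$, which we call *block $k$*.

*The tableau is column strict.* A swap at $p$ moves the smaller letter to position $p+1$, which later swaps in the same block do not touch. So no tower grows twice within a block.

*The map is injective.* The tableau determines $\mathbf v$. By $(*)$, this determines the set of letters in each block, and hence the block.

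*The map is onto.* Let $T^{\mathbf v}$ be column strict. Let $\alpha$ be its reading word and $i_r$ the label of cell $r$. It suffices to check that $(\alpha,i)$ is compatible.

Suppose $i_r=i_{r+1}=k$, and put $p=\alpha_{r+1}$. By the proof of Lemma 3, for $j=r,r+1$ the number $\alpha_j$ is the length of the longest prefix of $u_j$ ordered as in $v_{k-1}$. The words $u_r$ and $u_{r+1}$ share their first $p-1$ letters, so $\alpha_r\ge p-1$. Equality would give $a_r=u_r(p)=a_{r+1}$, contrary to column strictness. Also $\alpha_r\ne p$, since $\alpha$ is reduced. Hence $\alpha_r>\alpha_{r+1}$, as required.

This proves the formula for $F_w$. It remains to show that the pair is bounded exactly when $T\le\mathbb F$.

The pair is bounded if and only if, for every $k$, all letters $\alpha_r$ with $i_r>k$ exceed $k$. These letters form a reduced word for $v_k^{-1}w$. By $(*)$, the condition for a given $k$ is that
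$$v_k\text{ and }w\text{ have the same first }k\text{ letters}.\tag{4}$$
On the other hand, $T\le\mathbb F$ if and only if $\mathbb F_{\le k}\subseteq T_{\le k}$ for every $k$. For a given $k$, this says
$$h_a(v_k)\ge\#\{m\le k:(w(m),a)\in\operatorname{Inv}(w)\}\quad\text{for all }a.\tag{5}$$

If (4) holds, every inversion counted on the right of (5) is an inversion of $v_k$, so (5) holds.

If (4) fails, let $j\le k$ be the first position where the words differ, and put $a=v_k(j)$ and $b=w(j)$. Then $a\prec_{v_k}b$ and $b\prec_w a$, so $v_k\le w$ forces $b>a$. Now $h_a(v_k)=\#\{m<j:w(m)>a\}$. The right side of (5) counts all these $m$, and also $m=j$. So (5) fails. ∎

## References

[AF] I. Axelrod-Freed, *Inversions tableaux*, arXiv:2507.11516.

[BJS] S. Billey, W. Jockusch and R. Stanley, *Some combinatorial properties of Schubert polynomials*, J. Algebraic Combin. 2 (1993), 345–374.

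[CT1] O. Coşkun and M. Taşkın, *Tower tableaux*, arXiv:1209.0938.

[CT2] O. Coşkun and M. Taşkın, *Tower tableaux and Schubert polynomials*, arXiv:1303.7389.

[CT3] O. Coşkun and M. Taşkın, *Tower diagrams and Pieri's rule*, arXiv:1807.03764.

[EG] P. Edelman and C. Greene, *Balanced tableaux*, Adv. Math. 63 (1987), 42–99.

[FGRS] S. Fomin, C. Greene, V. Reiner and M. Shimozono, *Balanced labellings and Schubert polynomials*, European J. Combin. 18 (1997), 373–389.

[K] D. Knuth, *The Art of Computer Programming*, Vol. 3, Addison-Wesley, 1973, §5.3.4.

[S] R. Stanley, *On the number of reduced decompositions of elements of Coxeter groups*, European J. Combin. 5 (1984), 359–372.

[YY] H. Yoo and T. Yun, *Diagrams of affine permutations, balanced labellings, and symmetric functions*, arXiv:1305.0129.
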